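\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ndN}{\mathbb{N}}
\newcommand{\Prb}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Exb}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\convd}{\overset{d}{\longrightarrow}}
\newcommand{\convp}{\overset{p}{\longrightarrow}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tS}{\tilde{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Gibbs partitions with slowly varying tails]{Gibbs partitions with slowly varying tails:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gibbs partitions; composition schemes; condensation; local large deviations}

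\begin{document}

\begin{abstract}
This note concerns critical Gibbs partitions whose component weights vary
regularly with index $-1$. Bosio, Kuba and Stufler proved a Gamma local limit
law for the number of components, the emergence of a giant component, and a Cox
process limit for the remaining ones. Their proof relies on a local large
deviation theorem of Alexander and Berger. We derive all three results, under
the original hypotheses, from one elementary inequality. Its proof counts pairs
of balls in different boxes and needs no large deviation theory. The theorem of
Alexander and Berger follows as a by-product.
\end{abstract}

\maketitle

\section{Introduction and main results}

A lattice path splits into arches, a permutation into cycles, and a forest into
trees. The Gibbs partition model~\cite{Pitman}, called a composition scheme in
analytic combinatorics~\cite{FS}, treats such decompositions in a common
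framework. Its behaviour depends on the decay of two weight sequences, and many
regimes are by now understood~\cite{Stufler,BS}.

We consider the regime introduced by Bosio, Kuba and Stufler~\cite{BKS}, in
which the size of a single component has a slowly varying tail. It governs, for
instance, the visits of a lattice path in a cube to the space diagonal. Our aim
is a short and self-contained proof of the three main theorems of~\cite{BKS}.

The only earlier proof that we know is the original one. Its deep input is a
theorem of Alexander and Berger~\cite[Thm.~1.1]{AB}, which gives an asymptotic
formula and a uniform upper bound for the probability that $k$ independent
components have total size $n$. The difficulty there is to control the event
that no component exceeds $n/2$. This is done with a Fuk--Nagaev inequality and
two dyadic decompositions according to the largest summand, the second of which
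splits into four cases. In~\cite{BKS} the result is then extended to components
of size zero, summed over a central and a peripheral range of $k$, and combined
with a further argument for the component sizes.

We replace these steps by Proposition~\ref{pro:key}, an inequality that holds
for all $k$ at once and describes both the probability of the total size and the
conditional law of the components. It rests on the following observation.
\emph{If $n$ balls lie in boxes that hold at most $n/2$ balls each, then at
least $n^2/2$ ordered pairs of balls lie in different boxes.} Counting such
pairs weights two components by their sizes. This cancels the factor $1/j$ in
the probability of size $j$, and the Cauchy--Schwarz inequality finishes the
estimate.

The other ingredients are not new. The split at $n/2$, and the use of Markov's
inequality when a large summand is present, are taken from~\cite{AB}. The
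comparison of laws after deleting the maximum follows~\cite{BKS} and, for other
heavy tails, Armend\'ariz and Loulakis~\cite{AL}. Size-biasing a single summand
is a classical device for random combinatorial structures, see~\cite{ABT}. The
point process limit is obtained from Laplace functionals, as in~\cite{BKS}.

\subsection{The Gibbs partition model}

Fix non-negative weights $(w_j)_{j\ge0}$ and $(v_k)_{k\ge1}$, and put
$W(z)=\sum_{j\ge 0}w_jz^j$. The Gibbs partition of $n\ge1$ is the random
sequence $(K_1,\dots,K_{N_n})$ with law
\[
 \Prb{(K_1,\dots,K_{N_n})=(n_1,\dots,n_k)}=\frac{v_k}{u_n}\prod_{i=1}^k w_{n_i},
 \qquad n_i\in\ndN_0,\quad n_1+\dots+n_k=n.
\]
Here $u_n$ is the normalising constant, which will turn out to be positive and
finite for large $n$. The ranked component sizes are
$K_{(1)}\ge K_{(2)}\ge\dots$, padded with zeros.

\medskip
\noindent\textbf{Standing assumptions.}
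As in~\cite{BKS}, there are slowly varying functions $L_w,L_v$ and constants
$\rho_w>0$ and $\alpha>-1$ such that $0<W(\rho_w)<\infty$ and
\begin{equation}\label{eq:ass}
 w_n\sim L_w(n)\,n^{-1}\rho_w^{-n},\qquad
 v_n\sim L_v(n)\,n^{\alpha-1}W(\rho_w)^{-n}.
\end{equation}
Define a random variable $X$ and its tail by
\[
 p_j:=\Prb{X=j}=\frac{w_j\rho_w^j}{W(\rho_w)}\quad(j\ge0),\qquad r_n:=\Prb{X>n}.
\]

\subsection{Main results}

The statements below are Theorems 1.1, 1.2 and 1.4 of~\cite{BKS}. We write $Z$
for a random variable with density $x^\alpha e^{-x}/\Gamma(\alpha+1)$ on
$]0,\infty[$. The first result concerns the number of components.

\begin{theorem}\label{te:main1}
Uniformly in the integers $k$ for which $x=kr_n$ stays in a fixed compact subset
of $]0,\infty[$,
\[
 \Prb{N_n=k}\sim r_n\,\frac{x^\alpha e^{-x}}{\Gamma(\alpha+1)}.
\]
Moreover $r_nN_n\convd Z$, and for every real $q>-\alpha-1$,
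\[
 \Exb{N_n^q}\sim r_n^{-q}\,\frac{\Gamma(\alpha+q+1)}{\Gamma(\alpha+1)}.
\]
\end{theorem}

In~\cite{BKS} the moments are given for $q\ge1$. The factor $r_n^{-q}$ is
misprinted in the statement there as $r_n^{q}$.

The second result describes condensation. Let $\tau$ remove the leftmost maximal
entry from a finite sequence. Let $\tX_1,\tX_2,\dots$ be independent, each with
the law of $X$ conditioned on $X\le n$, and independent of $N_n$.

\begin{theorem}\label{te:main2}
We have
\[
 \dTV\bigl(\tau(K_1,\dots,K_{N_n}),\,(\tX_1,\dots,\tX_{N_n-1})\bigr)\to0 .
\]
Moreover $K_{(1)}/n\convp1$ and $K_{(2)}/n\convp0$.
\end{theorem}

The third result needs the additional hypothesis that
\begin{equation}\label{eq:reg}
 g(t):=\lim_{n\to\infty}\frac{\Prb{X>n^t}}{\Prb{X>n}}
 \quad\text{exists and is finite for each } 0<t<1 .
\end{equation}
In that case $g(t)=t^{-\gamma}$ for some $\gamma\ge0$, see Lemma~\ref{le:reg}.
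Let $\Lambda$ be the measure on $]0,1]$ given by
$\Lambda([a,b])=a^{-\gamma}-b^{-\gamma}$.

\begin{theorem}\label{te:main3}
Under~\eqref{eq:reg}, the point process
\[
 \Xi_n:=\sum_{i\ge2\,:\,K_{(i)}>1}\delta_{\log K_{(i)}/\log n}
\]
on $]0,1]$ converges in distribution, for the vague topology, to a Cox process
with directing measure $Z\Lambda$.
\end{theorem}

\subsection*{Plan of the paper}
Subsection~\ref{sec:key} contains the key inequality. We deduce
Theorem~\ref{te:main1} in Subsection~\ref{sec:number},
Theorem~\ref{te:main2} in Subsection~\ref{sec:cond}, and
Theorem~\ref{te:main3} in Subsection~\ref{sec:small}. Section~\ref{sec:app},
which is not needed for these proofs, recovers two known theorems on random
walks.

\subsection*{Notation}
Limits refer to $n\to\infty$ unless stated otherwise, and
$\ndN_0=\{0,1,\dots\}$. We write $\Exb{Y;A}$ for the expectation of $Y$ on the
event $A$, and $\dTV(Y,Y')=\sup_B|\Prb{Y\in B}-\Prb{Y'\in B}|$. The variables
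$X_1,X_2,\dots$ are independent copies of $X$. We set
\[
 S_k=X_1+\dots+X_k,\qquad \tS_k=\tX_1+\dots+\tX_k,\qquad
 M_k=\max(X_1,\dots,X_k),
\]
with $S_0=\tS_0=0$.

\section{Proofs of the main results}

We use two textbook facts about a slowly varying function $L$. The first is the
uniform convergence theorem~\cite[Thm.~1.2.1]{BGT}: as $x\to\infty$, we have
$L(\lambda x)\sim L(x)$ uniformly for $\lambda$ in compact subsets of
$]0,\infty[$. The second is Karamata's theorem, for partial sums and for power
series~\cite[Prop.~1.5.8, Cor.~1.7.3]{BGT}: if $0\le c_j\sim j^\beta L(j)$ with
$\beta>-1$, then
\begin{equation}\label{eq:kar}
 \sum_{j\le n}c_j\sim\frac{nc_n}{\beta+1},\qquad
 \sum_{j\ge1}c_j(1-r)^{j-1}\sim\Gamma(\beta+1)\,\frac{L(1/r)}{r^{\beta+1}}
 \quad\text{as } r\downarrow0 .
\end{equation}

\subsection{An inequality for the balls in boxes model}\label{sec:key}

Put $\ell_j:=jp_j$, so that $\ell_j\sim L_w(j)/W(\rho_w)$. Uniform convergence
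gives
\[
 \eta_n:=\max_{n/2\le j\le n}|\ell_j/\ell_n-1|\to0 .
\]
It also gives $r_n\ge\sum_{n<j\le An}\ell_j/j\sim\ell_n\log A$ for each $A>1$,
whence
\begin{equation}\label{eq:small}
 \ell_n=o(r_n).
\end{equation}
By~\eqref{eq:kar} and $r_n\to0$, there is an $n_0$ such that all $n\ge n_0$
satisfy $\ell_n>0$ and
\begin{equation}\label{eq:sums}
 \mathbb{E}[\tX_1]=\frac{1}{1-r_n}\sum_{j\le n}\ell_j\le2n\ell_n,\qquad
 \frac{1}{1-r_n}\sum_{j\le n}\ell_j^2\le2n\ell_n^2 .
\end{equation}

\begin{proposition}\label{pro:key}
For all $n\ge n_0$, all $k\ge1$ and all $B\subset\ndN_0^{k-1}$,
\begin{equation}\label{eq:key}
 \left|\frac{\Prb{S_k=n,\ \tau(X_1,\dots,X_k)\in B}}{kp_n(1-r_n)^{k-1}}
 -\Prb{(\tX_1,\dots,\tX_{k-1})\in B}\right|\le2\eta_n+8k\ell_n .
\end{equation}
\end{proposition}

\begin{proof}
We split the event in the numerator according to whether $M_k\le n/2$.

\smallskip
\emph{No summand exceeds $n/2$.} This requires $k\ge2$. If $S_k=n$ and
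$M_k\le n/2$, then
\[
 \sum_{i\ne j}X_iX_j=n^2-\sum_iX_i^2\ge n^2-nM_k\ge n^2/2 .
\]
Taking expectations on the event $S_k=n$, we get
\[
 \Prb{S_k=n,\ M_k\le n/2}\le\frac{2k(k-1)}{n^2}\,\Exb{X_1X_2;\,S_k=n}.
\]
For $0\le m\le n$, the Cauchy--Schwarz inequality gives
\[
 \Exb{X_1X_2;\,X_1+X_2=m}=\sum_{j=0}^m\ell_j\ell_{m-j}\le\sum_{j\le n}\ell_j^2 .
\]
Condition on $X_3,\dots,X_k$ and apply this with $m=n-X_3-\dots-X_k$, noting
that negative $m$ contribute nothing. By~\eqref{eq:sums} and $\ell_n/n=p_n$,
\begin{equation}\label{eq:nojump}
 \Prb{S_k=n,\ M_k\le n/2}\le4k(k-1)\,p_n\ell_n\,(1-r_n)\,\Prb{S_{k-2}\le n}.
\end{equation}
Since $\Prb{S_{k-2}\le n}\le(1-r_n)^{k-2}$, this case contributes at most
$4k\ell_n$ to the fraction in~\eqref{eq:key}.

\smallskip
\emph{One summand exceeds $n/2$.} Such a configuration arises in a unique way
from a sequence $(x_1,\dots,x_{k-1})$ with sum $s<n/2$ by inserting the entry
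$n-s$ at one of $k$ positions. Its probability is
\[
 p_{n-s}\prod_{i=1}^{k-1}p_{x_i}
 =p_{n-s}(1-r_n)^{k-1}\,\Prb{\tX_1=x_1,\dots,\tX_{k-1}=x_{k-1}}.
\]
Hence this case contributes exactly
\begin{equation}\label{eq:jump}
 \Exb{D(\tS_{k-1});\,(\tX_1,\dots,\tX_{k-1})\in B},\qquad
 D(s):=\begin{cases}p_{n-s}/p_n,& s<n/2,\\ 0,& s\ge n/2,\end{cases}
\end{equation}
to the fraction in~\eqref{eq:key}. For every $s\in\ndN_0$ we have
\[
 |D(s)-1|\le2\eta_n+2s/n .
\]
Indeed, this is trivial for $s\ge n/2$, and otherwise it follows from
$D(s)=\frac{\ell_{n-s}}{\ell_n}\cdot\frac{n}{n-s}$. By~\eqref{eq:sums}, the
expectation in~\eqref{eq:jump} is therefore within $2\eta_n+4k\ell_n$ of
$\mathbb{P}((\tX_1,\dots,\tX_{k-1})\in B)$. Adding the two cases
proves~\eqref{eq:key}.
\end{proof}

The choice $B=\ndN_0^{k-1}$ yields, for all $n\ge n_0$ and $k\ge1$,
\begin{equation}\label{eq:local}
 \Prb{S_k=n}=kp_n(1-r_n)^{k-1}\,\theta_{n,k},\qquad
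 |\theta_{n,k}-1|\le2\eta_n+8k\ell_n .
\end{equation}

\subsection{The number of components}\label{sec:number}

Put $a_k:=v_kW(\rho_w)^k\sim L_v(k)k^{\alpha-1}$ and
\[
 T_n(q):=\sum_{k\ge1}k^qa_k\Prb{S_k=n}.
\]
The weight of $(n_1,\dots,n_k)$ in the Gibbs partition equals
$\rho_w^{-n}a_k\prod_ip_{n_i}$. Thus $u_n=\rho_w^{-n}T_n(0)$ and
\begin{equation}\label{eq:law}
 \Prb{N_n=k}=\frac{a_k\Prb{S_k=n}}{T_n(0)}.
\end{equation}
Furthermore, given $N_n=k$, the components have the law of $(X_1,\dots,X_k)$
given $S_k=n$.

\begin{proposition}\label{pro:T}
For each $q>-\alpha-1$,
\[
 T_n(q)\sim\Gamma(\alpha+q+1)\,p_n\,L_v(1/r_n)\,r_n^{-\alpha-q-1}.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:kar},
\[
 G_n(q):=\sum_{k\ge1}k^{q+1}a_k(1-r_n)^{k-1}
 \sim\Gamma(\alpha+q+1)\,L_v(1/r_n)\,r_n^{-\alpha-q-1}.
\]
In particular $G_n(q+1)=O(G_n(q)/r_n)$. Summing~\eqref{eq:local} over all $k$
and using~\eqref{eq:small}, we obtain
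\[
 |T_n(q)/p_n-G_n(q)|\le2\eta_nG_n(q)+8\ell_nG_n(q+1)=o(G_n(q)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main1}]
The moments are $\Exb{N_n^q}=T_n(q)/T_n(0)$, so their asymptotics follow from
Proposition~\ref{pro:T}.

Let $x=kr_n$ range over a compact subset of $]0,\infty[$. Then
$k\ell_n=x\ell_n/r_n\to0$, and uniformly in $x$,
\[
 \theta_{n,k}\to1,\qquad (1-r_n)^{k-1}\sim e^{-x},\qquad
 ka_k\sim L_v(1/r_n)\,r_n^{-\alpha}x^\alpha .
\]
Inserting~\eqref{eq:local} and the asymptotics of $T_n(0)$ into~\eqref{eq:law}
gives the local limit theorem. Passing to Riemann sums, we get
$\Prb{a\le r_nN_n\le b}\to\Prb{a\le Z\le b}$ for all $0<a<b$. Hence
$r_nN_n\convd Z$.
\end{proof}

\subsection{Condensation}\label{sec:cond}

\begin{proof}[Proof of Theorem~\ref{te:main2}]
Fix $k$ with $\Prb{N_n=k}>0$, and let
\[
 P_k(B):=\Prb{\tau(K_1,\dots,K_{N_n})\in B\mid N_n=k}.
\]
The fraction in~\eqref{eq:key} equals $\theta_{n,k}P_k(B)$, which differs from
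$P_k(B)$ by at most $|\theta_{n,k}-1|$. By~\eqref{eq:key}
and~\eqref{eq:local},
\[
 \bigl|P_k(B)-\mathbb{P}((\tX_1,\dots,\tX_{k-1})\in B)\bigr|
 \le4\eta_n+16k\ell_n .
\]
We average over the law of $N_n$. The total variation distance $d_n$ in the
theorem then satisfies
\[
 d_n\le4\eta_n+16\,\ell_n\Exb{N_n}=O(\eta_n+\ell_n/r_n),
\]
by Theorem~\ref{te:main1}. This tends to zero by~\eqref{eq:small}.

The entries of $\tau(K_1,\dots,K_{N_n})$ add up to $n-K_{(1)}$. For
$\delta>0$, Markov's inequality and~\eqref{eq:sums} therefore give
\[
 \Prb{n-K_{(1)}>\delta n}\le d_n+\mathbb{P}(\tS_{N_n-1}>\delta n)
 \le d_n+2\ell_n\Exb{N_n}/\delta\to0 .
\]
As $0\le K_{(2)}\le n-K_{(1)}$, both remaining claims follow.
\end{proof}

\subsection{The non-maximal components}\label{sec:small}

We first identify the limit in~\eqref{eq:reg}. The argument is the usual one,
also used in~\cite[Prop.~1.3]{BKS}.

\begin{lemma}\label{le:reg}
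If~\eqref{eq:reg} holds, then $g(t)=t^{-\gamma}$ for some $\gamma\ge0$.
\end{lemma}

\begin{proof}
Write $r(y)=\Prb{X>y}$ for real $y$. By~\eqref{eq:small} we have
$r(y+1)\sim r(y)$. Since $r(y)=r(\lfloor y\rfloor)$ and
$0\le y^t-\lfloor y\rfloor^t\le1$, it follows that $r(y^t)/r(y)\to g(t)$ as
$y\to\infty$ through the reals. Taking $y=n^s$ shows $g(st)=g(s)g(t)$ for
$0<s,t<1$. Thus $u\mapsto\log g(e^{-u})$ is additive and non-negative on
$]0,\infty[$, and hence of the form $\gamma u$ with $\gamma\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main3}]
Define a measure on $]0,1]$ by
\[
 \nu_n(A):=r_n^{-1}\,\mathbb{P}\bigl(\tX_1>1,\ \log\tX_1/\log n\in A\bigr).
\]
For $0<t\le1$, Lemma~\ref{le:reg} gives
\[
 \nu_n(]t,1])=\frac{\Prb{X>n^t}-r_n}{r_n(1-r_n)}\to t^{-\gamma}-1
 =\Lambda(]t,1]).
\]
So for any continuous $\psi\ge0$ with compact support in $]0,1]$,
\[
 c_n:=\int(1-e^{-\psi})\,\mathrm{d}\nu_n\to
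 c:=\int(1-e^{-\psi})\,\mathrm{d}\Lambda .
\]
The sizes $K_{(2)},\dots,K_{(N_n)}$ are a rearrangement of
$\tau(K_1,\dots,K_{N_n})$. By Theorem~\ref{te:main2} and independence,
\[
 \Exb{e^{-\int\psi\,\mathrm{d}\Xi_n}}=\Exb{(1-r_nc_n)^{N_n-1}}+o(1).
\]
Theorem~\ref{te:main1} gives $(N_n-1)\log(1-r_nc_n)\convd-cZ$. By bounded
convergence, the right side tends to $\Exb{e^{-cZ}}$. This is the Laplace
functional at $\psi$ of the Cox process directed by
$Z\Lambda$~\cite[Lem.~3.1]{Kal}. Convergence of the Laplace functionals for all
such $\psi$ is equivalent to convergence in distribution for the vague
topology~\cite[Thm.~4.11]{Kal}.
\end{proof}

\section{Applications to random walks}\label{sec:app}

Let $X$ be any $\ndN_0$-valued random variable such that $\ell_n=np_n$ varies
slowly. This is the setting above with $w_j=p_j$ and $\rho_w=1$. The choice
$v_k=1$ has $\alpha=1$, and Proposition~\ref{pro:T} with $q=0$ becomes Nagaev's
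renewal theorem~\cite{Nagaev}:
\[
 \sum_{k\ge1}\Prb{S_k=n}\sim p_n/r_n^2 .
\]
We also recover the whole of~\cite[Thm.~1.1]{AB}, the result on which the
original proof depends. An atom of $X$ at zero needs no separate treatment.

\begin{corollary}
If $k=k(n)\ge1$ satisfies $k\ell_n\to0$, then $\Prb{S_k=n}\sim kp_n(1-r_n)^k$.
For all sufficiently large $n$ and all $k\ge1$, we have
$\Prb{S_k=n}\le19\,kp_n(1-r_n)^k$.
\end{corollary}

\begin{proof}
The first claim is immediate from~\eqref{eq:local}. For the second, let
$k\ge2$, and let $H$ count the indices $i\le k-2$ with $\tX_i>n/2$. This
variable is binomial with success probability $\pi_n\sim\ell_n\log2$, and
$\tS_{k-2}\le n$ forces $H\le1$. For large $n$, therefore,
\[
 \frac{\Prb{S_{k-2}\le n}}{(1-r_n)^{k-2}}=\mathbb{P}(\tS_{k-2}\le n)
 \le\Exb{\frac{2}{1+H}}\le\frac{2}{(k-1)\pi_n}\le\frac{4}{(k-1)\ell_n}.
\]
By~\eqref{eq:nojump}, the event $M_k\le n/2$ contributes at most $16$ to
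$\theta_{n,k}$. By~\eqref{eq:jump}, its complement contributes at most
$\max_sD(s)\le2+2\eta_n$. Since $\theta_{n,1}=1$ and $\eta_n,r_n\to0$, the
bound follows.
\end{proof}

\end{document}
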